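# The Balmer spectrum of pseudo-coherent complexes over local and quasi-excellent rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders and Zhang computed the Balmer spectrum of pseudo-coherent complexes over a discrete valuation ring. We compute it over every noetherian local ring, and over every regular or quasi-excellent ring of finite Krull dimension. The radical tensor ideal generated by a complex is determined by the growth of torsion along all maps to discrete valuation rings. We determine which growth functions occur and give a formula for every prime. Our membership criterion fails for every noetherian ring of infinite dimension.

## 1. Introduction

Let $R$ be a commutative noetherian ring. Complexes are graded homologically, tensor products of complexes are derived, and $X_B=X\otimes^{\mathbb L}_RB$. Let $D_{\rm ps}(R)$ be the derived category of bounded below complexes of finitely generated modules.

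Write $\langle Y\rangle$ for the thick tensor ideal generated by $Y$, and $\mathrm{PRad}(R)$ for the lattice of the radical ideals $\sqrt{\langle Y\rangle}$. By Kock–Pitsch [KP], the Balmer spectrum $\operatorname{Spc}D_{\rm ps}(R)$ is the Hochster dual $\operatorname{Spec}(\mathrm{PRad}(R))^\vee$.

### Previous results

* Matsui and Takahashi [MT, Theorem 6.5] proved that $\operatorname{Spc}D_{\rm ps}(R)\to\operatorname{Spec}R$ is a homeomorphism exactly when $R$ is artinian.
* For a discrete valuation ring (DVR), Sanders and Zhang [SZ, Theorem 11.1] proved that $\mathrm{PRad}(R)\cong(\mathsf{ASeq}/\mu)_+$. This is the lattice of nondecreasing sequences $\mathbb N\to\mathbb N$ under the preorder "$f(n)\le Ag(2^kn)$ for some $A,k$ and all $n\gg0$", with a top element adjoined. They describe three primes explicitly, and they raise the problem of relating general rings to DVRs.
* Zhu [Zh] proved that the spectrum for a DVR $V$ is a retract of that for $R$ whenever a map $R\to V$ has a nonzero nonunit in its image. Zhu also proved that the spectrum is noetherian only for artinian $R$.
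* Sanders [Sa] extended to schemes the theorem of [MT] that the map to $\operatorname{Spec}R$ has irreducible fibres.

To my knowledge, the spectrum has not been computed for $\mathbb Z$, or for any ring of dimension at least two.

### New results

Call $R$ **admissible** if it has a faithfully flat map to a noetherian ring of finite Krull dimension that is regular or quasi-excellent. Admissible rings have finite dimension. They include all Dedekind domains and all algebras essentially of finite type over $\mathbb Z$. Since complete local rings are excellent, they also include all noetherian semilocal rings and all algebras essentially of finite type over them.

An **arc** is any ring homomorphism $v:R\to V$ to a DVR. We write $t$ for a uniformizer and put $t^\infty=0$. For a finitely generated $V$-module $H$, let $\ell(H)$ be the least $e\in\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ with $t^eH=0$. For $X\in D_{\rm ps}(R)$ and a finitely generated $R$-module $M$, put
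$$
\ell_X(n,v)=\max_{i\le n}\ell\big(H_i(X_V)\big),\qquad \lambda_M(v)=\ell(M\otimes_RV).
$$
The last tensor product is underived. These numbers are determined by orders of minors of matrices over $R$. We therefore identify arcs that induce the same order function on $R$, and obtain a set $\operatorname{Arc}(R)$.

A **profile** is a function $f:\mathbb N\times\operatorname{Arc}(R)\to\overline{\mathbb N}$ that is nondecreasing in the first variable. Write $f\preceq g$ if there is an integer $c\ge1$ such that
$$
f(n,v)\le c\,g(cn+c,v)\qquad\text{for all } n \text{ and all } v.
$$
The equivalence classes for this preorder form a distributive lattice under pointwise maximum and minimum. Let $\mathcal L(R)$ be the set of classes of the profiles
$$
(n,v)\longmapsto\max_{0\le i\le n}\lambda_{M_i}(v),
$$
where $M_0,M_1,\dots$ is any sequence of finitely generated $R$-modules.

**Theorem A.** *Let $R$ be admissible.*

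1. *For $X,Y\in D_{\rm ps}(R)$, we have $X\in\sqrt{\langle Y\rangle}$ if and only if $\ell_X\preceq\ell_Y$.*
2. *The set $\mathcal L(R)$ is a bounded lattice under maximum and minimum, and $\sqrt{\langle X\rangle}\mapsto[\ell_X]$ is an isomorphism $\mathrm{PRad}(R)\cong\mathcal L(R)$. Hence*
$$\operatorname{Spc}D_{\rm ps}(R)\cong\operatorname{Spec}(\mathcal L(R))^\vee .$$
*Every principal radical ideal is generated by a complex with zero differential.*
3. *The primes of $D_{\rm ps}(R)$ are exactly the subcategories*
$$
\mathcal P_{\mathcal U}=\Big\{X:\ \lim_{\mathcal U}\frac{\ell_X(cn+c,v)}{s}=0\ \text{ for every } c\ge1\Big\},
$$
*where $\mathcal U$ is an ultrafilter on the set of triples $(n,v,s)\in\mathbb N\times\operatorname{Arc}(R)\times\mathbb N_{>0}$.*

Different ultrafilters may give the same prime. For a DVR, part (2) is the theorem of [SZ], and part (3) supplies all the primes left undescribed there.

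Section 7 describes $\mathcal L(R)$ without modules for Dedekind domains and for affine varieties over perfect fields. It also shows that the direct analogue of the description in [SZ], by sequences of ideals, is false in dimension two. Finally, it shows that part (1) fails whenever $\dim R=\infty$.

A main step in the proof is a nilpotence theorem with a uniform exponent.

**Theorem B.** *Let $R$ be admissible. There is an integer $N$ such that every morphism $f$ in $D_{\rm ps}(R)$ with $f_V=0$ for all arcs satisfies $f^{\otimes N}=0$. If $R$ is regular of dimension $d$, then $N=2d+2$ works.*

### Results and ideas used

Theorems A and B use three substantial published results.

* **(F1)** If $R$ is regular and $T\to\operatorname{Spec}R$ is proper and surjective, then $R\to R\Gamma(T,\mathcal O_T)$ splits in $D(R)$ (Bhatt [Bh, Theorem 1.2]).
* **(F2)** A quasi-excellent ring $R$ has a finite type h-cover $R\to R'$ with $R'$ regular (Gabber [ILO, Exposé VII, Théorème 1.1]; coverings in the alteration topology are h-coverings).
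* **(F3)** A finite type h-cover $R\to R'$ of noetherian rings is descendable. That is, its fibre $\iota:J\to R$ in $D(R)$ satisfies $\iota^{\otimes m}=0$ for some $m$ (Bhatt–Scholze [BS, Proposition 11.25 and Theorem 11.26]).

Deducing generation from tensor nilpotence is the method of Hopkins, Neeman and Thomason [Th], also used in [MT]. Combining (F2) with derived splittings to obtain uniform bounds is an idea of Ma, McDonald, R.G. and Schwede [MMRS], from their proof of the uniform Briançon–Skoda theorem. Related uniform bounds involving descendability appear in [BD].

**Conventions.** We represent objects by bounded below complexes of finite free modules when needed. The brutal truncation $\sigma_{\le n}X$ is then a perfect subcomplex, and $\sigma_{\ge n}X$ is a quotient complex. An object is *connective* if it has such a representative in degrees $\ge0$.

## 2. Elementary properties of profiles

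We often omit $v$ from the notation. Clearly $\ell_{X\oplus Y}=\max(\ell_X,\ell_Y)$, and the class $[\ell_X]$ is invariant under shifts. An exact triangle $X'\to X\to X''\to X'[1]$ gives $\ell_X\le\ell_{X'}+\ell_{X''}$.

Over a DVR, every complex is isomorphic in the derived category to the sum of its shifted homology modules. For finitely generated $V$-modules, $\ell(H\otimes_VH')=\min(\ell(H),\ell(H'))$, and $\ell(\operatorname{Tor}_1^V(H,H'))$ is at most this number. For connective $X,Y$, the Künneth formula therefore gives
$$\ell_{X\otimes Y}(n)=\max_{i+j=n}\min(\ell_X(i),\ell_Y(j)).$$
Consequently
$$
\ell_{X\otimes Y}(n)\le\min(\ell_X(n),\ell_Y(n))\le\ell_{X\otimes Y}(2n),\qquad \ell_{X^{\otimes m}}(n)=\ell_X(\lfloor n/m\rfloor).\tag{2.1}
$$

Thus $[\ell_{X\otimes Y}]=[\min(\ell_X,\ell_Y)]$ for all $X,Y$. It follows that $\{X:\ell_X\preceq g\}$ is a radical thick tensor ideal for each profile $g$. This proves the "only if" direction of Theorem A(1).

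## 3. Uniform tensor nilpotence

Call a bounded complex of finite free $B$-modules **diagonal** if it is isomorphic, as a complex, to a direct sum of shifts of $B$ and shifts of two-term complexes $B\xrightarrow{a_j}B$ with $a_1\mid a_2\mid\dots\mid a_r$. This property is preserved by every base change. Write $I_j(\partial)$ for the ideal of $j\times j$ minors of a matrix $\partial$.

**Lemma 3.1.** *Let $K$ be a bounded complex of finite free modules over a local domain $A$. Regard its differential as one matrix $\partial$. If all $I_j(\partial)$ are principal, then $K$ is diagonal, with all $a_j\ne0$.*

*Proof.* We may assume $\partial\ne0$. Write $I_1(\partial)=(a)$ and $\partial=a\partial'$. Then $\partial'$ is a differential with a unit entry, so
$$(K,\partial')\cong(A\xrightarrow{1}A)\oplus(K'',\partial'').$$
Since $I_{j+1}(\partial)=a^{j+1}I_j(\partial'')$, the ideals $I_j(\partial'')$ are principal. Apply induction on the rank to $K''$, and multiply the differential by $a$. ∎

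**Lemma 3.2.** *A projective $R$-scheme of dimension at most $d$ is covered by $d+1$ affine opens.*

*Proof.* Given a nonempty closed subset, graded prime avoidance provides a homogeneous element $s$ of positive degree vanishing at none of its generic points. Removing the affine open $D_+(s)$ lowers the dimension of the subset. Repeat. ∎

Say that $R$ has property $U(N)$ if every morphism $\alpha:R\to P$ in $D_{\rm ps}(R)$ that vanishes on all arcs satisfies $\alpha^{\otimes N}=0$.

**Proposition 3.3.** *A regular ring of dimension at most $d$ has $U(d+1)$.*

*Proof.* We may assume that $R$ is a domain. Represent $\alpha$ by a cycle $z\in P_0$, and let $r$ be the rank of $\partial:P_1\to P_0$. By hypothesis, $z$ lies in the image of $\partial$ over every arc. The arc $R\to\operatorname{Frac}(R)[[t]]$ shows that the augmented matrix $(\partial\,|\,z)$ also has rank $r$. The nonzero ideals
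$$I=I_r(\partial)\subseteq I'=I_r(\partial\,|\,z)$$
satisfy $IV=I'V$ for every arc.

Let $\pi:T\to\operatorname{Spec}R$ be the blowup of $I'\prod_{j\le r}I_j(\partial)$. It is integral, of dimension at most $d$, and each factor of this product becomes invertible on it.

Let $A$ be a local ring of $T$, and write $IA=uI'A$ with $u\in A$. Choose an injective local map from $A$ to a DVR $V$. Since $IV=I'V\neq0$, the element $u$ is a unit in $V$, hence in $A$. So $IA=I'A$.

By Lemma 3.1, choose bases over $A$ in which $\partial$ is a diagonal matrix with nonzero entries $a_1,\dots,a_r$. The coordinates $z_i$ vanish for $i>r$, by the rank condition. For $i\le r$,
$$z_i\prod_{j\ne i}a_j\in I'A=(a_1\cdots a_r),$$
so $a_i\mid z_i$. Hence $z$ vanishes in every stalk of $\operatorname{coker}(\pi^*\partial)$. Therefore $\pi^*\alpha$ vanishes on every affine open of $T$.

Choose a cover by affine opens $j_i:U_i\to T$, $0\le i\le d$. In the derived category of all $\mathcal O_T$-modules, $\pi^*\alpha$ factors through $Q_i=\mathcal O_T/j_{i!}\mathcal O_{U_i}$ for each $i$. The object $Q_0\otimes\dots\otimes Q_d$ has zero stalks. Hence $\pi^*\alpha^{\otimes(d+1)}=0$.

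By adjunction and the projection formula, $\alpha^{\otimes(d+1)}$ is killed by the map
$$P^{\otimes(d+1)}\to P^{\otimes(d+1)}\otimes R\Gamma(T,\mathcal O_T).$$
This map is a split monomorphism by (F1). ∎

**Proposition 3.4.** *Every admissible ring has $U(N)$ for some $N$.*

*Proof.* Let $R\to R'$ be a map to a noetherian ring with $U(N)$, and let $\alpha:R\to P$ vanish on all arcs. Every arc of $R'$ gives an arc of $R$. So $\beta=\alpha^{\otimes N}:R\to Q=P^{\otimes N}$ vanishes over $R'$.

If $R'$ is faithfully flat over $R$, then $\beta=0$, because $H_0(Q)\to H_0(Q_{R'})$ is injective.

Suppose instead that $R\to R'$ is a finite type h-cover, and take $\iota$ and $m$ as in (F3). Then $\beta$ factors through $1\otimes\iota:Q\otimes J\to Q$, so $\beta^{\otimes m}=0$. Thus $R$ has $U(mN)$.

The result now follows from Proposition 3.3 and (F2). ∎

*Proof of Theorem B.* Suppose that $R$ has $U(N)$, and let $f:F\to X$ vanish on all arcs. The restriction of $f$ to $\sigma_{\le n}F$ corresponds to a map $R\to(\sigma_{\le n}F)^\vee\otimes X$, which also vanishes on all arcs. Put
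$$G=F^{\otimes N},\qquad X'=X^{\otimes N},\qquad g=f^{\otimes N}:G\to X'.$$
By $U(N)$, the map $g$ vanishes on each perfect subcomplex $G_n=(\sigma_{\le n}F)^{\otimes N}$. These subcomplexes exhaust $G$.

We finish with a standard argument on phantom maps. The map $g\otimes1:G\otimes G\to X'\otimes G$ vanishes on each $G_n\otimes G_n$. By the telescope triangle, it factors through $\bigoplus_n(G_n\otimes G_n)[1]$. Any map from a perfect complex to $X'\otimes G$ factors through some $X'\otimes G_n$, and so is killed by $1\otimes g$. Hence
$$f^{\otimes2N}=(1\otimes g)(g\otimes1)=0.\qquad∎$$

## 4. Proof of Theorem A(1)

Let $Y$ be connective and $a\ge0$. The inclusion $\sigma_{\le a}Y\to Y$ corresponds to a map $\eta_a$, which we complete to a triangle
$$
J_a\xrightarrow{\ \xi_a\ }R\xrightarrow{\ \eta_a\ }(\sigma_{\le a}Y)^\vee\otimes Y\longrightarrow J_a[1].
$$
The homology of $J_a$ lies in degrees $\ge-a-1$.

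**Lemma 4.1.** *For every arc $v$, the morphism $(\xi_a)_V$ is divisible by $t^e$, where $e=\ell_Y(a,v)$.*

*Proof.* We may assume $e>0$. Then $V/t^e$ is a summand of $H_i(Y_V)$ for some $i\le a$. So there are maps
$$V[i]\to\sigma_{\le a}Y_V\to Y_V\to(V/t^e)[i],$$
with the inclusion in the middle, whose composite is the canonical projection. Composing with the two outer maps defines a morphism
$$R\mathrm{Hom}_V(\sigma_{\le a}Y_V,Y_V)\to V/t^e$$
that sends $(\eta_a)_V$ to $1$. Hence the composite of $(\xi_a)_V$ with $V\to V/t^e$ is zero. If $e=\infty$, this says $(\xi_a)_V=0$. Otherwise $(\xi_a)_V$ factors through $t^e:V\to V$. ∎

Now suppose $\ell_X\preceq\ell_Y$. After shifting, we may assume that $X$ and $Y$ are connective. Choose $c$ with $\ell_X(n,v)\le c\,\ell_Y(cn+c,v)$ for all $n,v$. Put
$$m=2c^2,\qquad W=X^{\otimes m},\qquad a(n)=c\lfloor n/m\rfloor+c.$$
By (2.1),
$$
\ell_W(n,v)\le c\,\ell_Y(a(n),v).\tag{4.1}
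$$
The choice of $m$ also gives
$$
n-c\,(a(n)+1)\ \ge\ n/2-c^2-c\ \longrightarrow\ \infty.\tag{4.2}
$$
We will construct a map from $W$ to an object of $\langle Y\rangle$ that is a split monomorphism on every arc.

**Step 1: the map.** Complete $\xi_{a(n)}^{\otimes c}$ to a triangle
$$J_{a(n)}^{\otimes c}\longrightarrow R\xrightarrow{\ u_n\ }C_n\longrightarrow J_{a(n)}^{\otimes c}[1],$$
and set
$$C=\bigoplus_{n\ge0}\sigma_{\ge n}W\otimes C_n .$$
The $n$th summand has homology in degrees $\ge n-c(a(n)+1)$. By (4.2), $C$ lies in $D_{\rm ps}(R)$, and the sum is also a product in $D(R)$. The same holds after base change to any arc.

Let $q_n:W\to\sigma_{\ge n}W$ be the quotient map. Define $\phi:W\to C$ to have components $\phi_n=q_n\otimes u_n$.

**Step 2: $C\in\langle Y\rangle$.** For $0\le j\le c$, put
$$D_j=\bigoplus_{n}\sigma_{\ge n}W\otimes J_{a(n)}^{\otimes j}.$$
The maps $\xi_{a(n)}$ induce $D_c\to\dots\to D_0$, and the composite has cone $C$. The cone of $D_{j+1}\to D_j$ is
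$$
\Big(\bigoplus_n\sigma_{\ge n}W\otimes J_{a(n)}^{\otimes j}\otimes(\sigma_{\le a(n)}Y)^\vee\Big)\otimes Y .
$$
The sum in parentheses lies in $D_{\rm ps}(R)$ by (4.2). So each of these $c$ cones belongs to $\langle Y\rangle$. The octahedral axiom gives $C\in\langle Y\rangle$.

**Step 3: $\phi_V$ is a split monomorphism for every arc.** Write $H_n=H_n(W_V)$, and choose an isomorphism
$$p=(p_n):W_V\xrightarrow{\ \sim\ }\prod_{n\ge0}H_n[n].$$
Since $W_V$ is a bounded below complex of free modules, $p_n$ is represented by a chain map. This chain map is concentrated in degree $n$. So $p_n=p_n'\circ(q_n)_V$ for some $p_n':\sigma_{\ge n}W_V\to H_n[n]$.

Put $e=\ell_Y(a(n),v)$. By Lemma 4.1, $(\xi_{a(n)}^{\otimes c})_V$ is divisible by $t^{ce}$. By (4.1), $t^{ce}$ kills $H_n$. Therefore $H_n[n]\otimes(\xi_{a(n)}^{\otimes c})_V=0$, and
$$1\otimes(u_n)_V:H_n[n]\to H_n[n]\otimes(C_n)_V$$
has a retraction $r_n$. Then
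$$r_n\circ(p_n'\otimes1)\circ(\phi_n)_V=r_n\circ(1\otimes(u_n)_V)\circ p_n=p_n .$$
Taking the product over $n$ shows that the isomorphism $p$ factors through $\phi_V$.

**Step 4: conclusion.** Let $f:F\to W$ be the fibre of $\phi$. By Step 3, $f_V=0$ for every arc. By Theorem B, $f^{\otimes N}=0$ for some $N$. Thus $W^{\otimes N}$ is a summand of the cone of $f^{\otimes N}$.

That cone is an iterated extension of the objects $W^{\otimes i}\otimes C\otimes F^{\otimes(N-1-i)}$ for $0\le i<N$. By Step 2, it lies in $\langle Y\rangle$. Hence $X^{\otimes mN}\in\langle Y\rangle$. ∎

## 5. Proof of Theorem A(2)

Let $d=\dim R<\infty$. We must compare complexes with modules, with constants that depend only on $d$.

**Lemma 5.1.** *Let $X\in D_{\rm ps}(R)$ and $n\in\mathbb N$. There are a projective $R$-scheme $T$ of dimension at most $d$ and a closed subscheme $Z\subseteq T$ such that, for every arc $v$:*

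* *$v$ lifts to a morphism $\operatorname{Spec}V\to T$;*
* *$Z\times_RV$ is the closed subscheme of $T\times_RV$ defined by $t^e$, where $e=\ell_X(n,v)$.*

*In particular, every lift of $v$ pulls $Z$ back to $\operatorname{Spec}V/t^e$.*

*Proof.* Put $K=\sigma_{\le n+1}X$. For an $R$-algebra $B$, let $\mathfrak a(B)$ be the ideal of those $b\in B$ for which $K_B$ has a graded $B$-linear endomorphism $h$ of degree one with $\partial h+h\partial=b$ in degrees $\le n$.

For a direct sum of complexes, this condition holds exactly when it holds on each summand. Suppose that $K_B$ is diagonal. If it has a summand $B[i]$ with $i\le n$, then $\mathfrak a(B)=0$. Otherwise $\mathfrak a(B)=(a_r)$, interpreted as $B$ when $r=0$. Consequently
$$
\mathfrak a(B')=\mathfrak a(B)B'\quad\text{for every }B\to B',\text{ provided }K_B\text{ is diagonal.}\tag{5.1}
$$
For an arc, $K_V$ is diagonal by Lemma 3.1, and the same description gives $\mathfrak a(V)=(t^e)$.

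We construct $T$ by noetherian induction. The claim is that each closed subset $S\subseteq\operatorname{Spec}R$ admits a projective $R$-scheme $T_S$ of dimension at most $d$ with two properties. First, $K$ is Zariski locally diagonal on $T_S$. Second, $\operatorname{Spec}\kappa(\mathfrak p)\to\operatorname{Spec}R$ lifts to $T_S$ for every $\mathfrak p\in S$.

For empty or reducible $S$, take the disjoint union of the schemes for its components. For irreducible $S$, give $S$ its reduced structure and blow up the product of the nonzero ideals of minors of the differential of $K|_S$. By Lemma 3.1, $K$ is diagonal over each local ring of the blowup, hence on a neighbourhood of each point. The blowup is an isomorphism away from a proper closed subset $S'\subset S$. Take its disjoint union with $T_{S'}$.

Put $T=T_{\operatorname{Spec}R}$. Every arc lifts to $T$, by the valuative criterion of properness.

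By (5.1), the ideals $\mathfrak a(B)$ on the affine opens $\operatorname{Spec}B\subseteq T$ where $K$ is diagonal glue to define a closed subscheme $Z$. For such $B$, apply (5.1) to both factors of the ordinary tensor product $B\otimes_RV$. This gives
$$\mathfrak a(B)\,(B\otimes_RV)=\mathfrak a(B\otimes_RV)=t^e(B\otimes_RV).\qquad∎$$

**Lemma 5.2.** *Let $Z$ be a projective $R$-scheme of dimension at most $d$. There is a finitely generated $R$-module $M$ such that, for every arc $v$ and every $e\in\overline{\mathbb N}$:*

1. *if $t^e$ vanishes on $Z\times_RV$, then $t^{(d+1)e}$ kills $\operatorname{Tor}_i^R(M,V)$ for all $i$;*
2. *if there is an $R$-morphism $\operatorname{Spec}V/t^e\to Z$, then $\lambda_M(v)\ge e$.*

*Proof.* Choose a globally generated line bundle $L$ on $Z$ with no higher cohomology. Put $M=H^0(Z,L)$.

(1) A cover by $d+1$ affine opens gives an exact Čech complex
$$0\to M\to\check C^0\to\dots\to\check C^d\to0 .$$
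Each $\check C^j$ is a finite sum of modules $L(U)$ with $U$ affine. The group $\operatorname{Tor}_i^R(L(U),V)$ is a module over $\mathcal O_Z(U)\otimes_RV$, so it is killed by $t^e$. Break the Čech complex into short exact sequences. The long exact sequences of Tor then give the exponent $(d+1)e$.

(2) Pull back the surjection $M\otimes_R\mathcal O_Z\to L$ to $\operatorname{Spec}V/t^e$. This gives a surjection $M\otimes_RV\to V/t^e$. ∎

Combining the two lemmas gives the following.

**Proposition 5.3.** *For $X\in D_{\rm ps}(R)$ and $n\in\mathbb N$, there is a finitely generated module $M$ such that, for all arcs $v$ and all $i\ge0$,*
$$
\ell_X(n,v)\le\lambda_M(v),\qquad \ell\big(\operatorname{Tor}^R_i(M,V)\big)\le(d+1)\,\ell_X(n,v).
$$

*Proof of Theorem A(2).* By part (1) and Section 2, the map $\sqrt{\langle X\rangle}\mapsto[\ell_X]$ embeds $\mathrm{PRad}(R)$ as a sublattice of the lattice of all classes of profiles. It remains to identify the image.

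Given $X$, let $M_n$ be the module that Proposition 5.3 attaches to $(X,n)$. Then
$$\ell_X(n,v)\le\max_{i\le n}\lambda_{M_i}(v)\le(d+1)\ell_X(n,v).$$
So $[\ell_X]\in\mathcal L(R)$.

Conversely, let $f(n,v)=\max_{i\le n}\lambda_{N_i}(v)$ for finitely generated modules $N_i$. Note that $\lambda_{N_i}=\ell_{N_i}(0,-)$. Let $M_i$ be the module attached to $(N_i,0)$, and put $X=\bigoplus_iM_i[i]$. Then
$$\ell_X(n,v)=\max_{i+j\le n}\ell\big(\operatorname{Tor}_j^R(M_i,V)\big),$$
so $f\le\ell_X\le(d+1)f$. Thus every element of $\mathcal L(R)$ comes from a complex with zero differential. ∎

## 6. Proof of Theorem A(3)

Let $\Omega$ be the set of triples $(n,v,s)$. For a profile $f$ and $c\geq1$, put
$$\Omega_c(f)=\{(n,v,s):c\,f(cn+c,v)<s\}.$$
These sets shrink as $c$ grows. Given an ultrafilter $\mathcal U$, call $f$ *small* if $\Omega_c(f)\in\mathcal U$ for all $c$. Then $X\in\mathcal P_{\mathcal U}$ exactly when $\ell_X$ is small.

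If $f\preceq g$ with constant $b$, then $\Omega_{2bc}(g)\subseteq\Omega_c(f)$. Moreover,
$$\Omega_c(\max(f,g))=\Omega_c(f)\cap\Omega_c(g),\qquad\Omega_c(\min(f,g))=\Omega_c(f)\cup\Omega_c(g).$$
So the small profiles are closed under maxima and closed downwards. If neither $f$ nor $g$ is small, a sufficiently large $c$ shows that $\min(f,g)$ is not small. Finally, $0$ is small and $\ell_R=\infty$ is not. By Section 2, $\mathcal P_{\mathcal U}$ is a prime thick tensor ideal.

Conversely, let $\mathcal P$ be a prime. Consider the sets
$$
\Omega_c(\ell_X)\quad(X\in\mathcal P,\ c\ge1),\qquad\Omega\setminus\Omega_1(\ell_Y)\quad(Y\notin\mathcal P\text{ connective}).
$$
Any finite intersection of them contains a set $\Omega_c(\ell_X)\setminus\Omega_1(\ell_Y)$ with $X\in\mathcal P$ and $Y\notin\mathcal P$. Indeed, take the direct sum of the $X$'s, the tensor product of the $Y$'s and the largest $c$, and use (2.1).

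Suppose that this set is empty. Taking $s=c\,\ell_X(cn+c,v)+1$ whenever this is finite, we obtain
$$\ell_Y(n+1,v)\le c\,\ell_X(cn+c,v)\qquad\text{for all }n,v.$$
Part (1) then gives $Y\in\sqrt{\langle X\rangle}\subseteq\mathcal P$, a contradiction.

Hence some ultrafilter $\mathcal U$ contains all the listed sets. Every object has a connective shift, so $\mathcal P=\mathcal P_{\mathcal U}$. ∎

## 7. Explicit forms and limits of the theorem

For an ideal $I$, define $v(I)$ by $IV=(t^{v(I)})$. Then
$$
\ell\big(\operatorname{Tor}^R_j(R/I,V)\big)\le v(I),\quad\text{with equality for }j=0.\tag{7.1}
$$

### Dedekind domains

**Corollary 7.1.** *Let $R$ be a Dedekind domain that is not a field. Then $\mathrm{PRad}(R)$ is the lattice of classes of descending chains of ideals $I_0\supseteq I_1\supseteq\cdots$, under the preorder*
$$I_\bullet\preceq I'_\bullet\iff\text{there is }c\ge1\text{ with }(I'_{cn+c})^c\subseteq I_n\text{ for all }n.$$
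*A complex $X$ corresponds to the chain $I_n=\operatorname{Ann}\bigoplus_{i\le n}H_i(X)$.*

*Proof.* Every complex is the sum of its shifted homology modules. A finitely generated module $M$ either has a nonzero projective summand, or is torsion and has $R/\operatorname{Ann}M$ as a summand. Also $\operatorname{Ann}M$ kills all $\operatorname{Tor}^R_j(M,V)$. Hence $\ell_X(n,v)=v(I_n)$.

The inclusion $I'^c\subseteq I$ implies $v(I)\le c\,v(I')$ for all arcs. Conversely, it follows from these inequalities for the arcs $R\to R_{\mathfrak p}$ with $\mathfrak p$ maximal. Every chain is realized by $\bigoplus_n(R/I_n)[n]$. Now apply Theorem A(1). ∎

The proof shows that $\ell_X\preceq\ell_Y$ can be tested on the arcs $R\to R_{\mathfrak p}$. Section 6 therefore applies with only these arcs. In particular, for a DVR every prime comes from an ultrafilter on the pairs $(n,s)$.

For a DVR, chains of ideals are nondecreasing sequences $\mathbb N\to\overline{\mathbb N}$. Those that attain $\infty$ form the top class. On the others, $\preceq$ is the preorder of [SZ]: finitely many initial values can be absorbed into $c$, and both preorders force $f=0$ when $g=0$. This recovers $(\mathsf{ASeq}/\mu)_+$.

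### Affine varieties

Call $\varphi:\operatorname{Arc}(R)\to\overline{\mathbb N}$ a **model function** if there are a projective $R$-scheme $T$ and a closed subscheme $Z$ such that every arc $v$ lifts to $T$, and every lift pulls $Z$ back to $\operatorname{Spec}V/t^{\varphi(v)}$.

Call $\varphi$ **Lipschitz** if $\min(\varphi(v),s)=\min(\varphi(w),s)$ whenever $v,w:R\to V$ agree modulo $t^s$.

**Theorem 7.2.** *Let $R$ be finitely generated over a perfect field $k$. Then $\mathcal L(R)$ consists of the classes of all profiles $f$ for which every $f(n,-)$ is a Lipschitz model function.*

*Proof.* Each $\lambda_M$ is a model function by Lemma 5.1. It is Lipschitz because $\min(\lambda_M(v),s)=\ell(M\otimes_RV/t^s)$. Since $\max_{i\le n}\lambda_{M_i}=\lambda_{M_0\oplus\dots\oplus M_n}$, this proves one inclusion.

For the other, let $d=\dim R$, and let $\varphi$ be a Lipschitz model function given by $(T,Z)$. It suffices to find $M$ with
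$$\varphi\le\lambda_M\le(d+1)(2d+1)\varphi.\tag{7.2}$$

The map $T\to\operatorname{Spec}R$ is surjective, since all arcs lift. For each minimal prime of $R$, take the closure in $T$ of a closed point of the fibre. By de Jong [dJ, Theorem 4.1], each of these varieties has a smooth quasi-projective alteration. The disjoint union $T'$ of these alterations is smooth over $k$, has dimension at most $d$, and is projective and surjective over $\operatorname{Spec}R$. Let $Z'\subseteq T'$ be the preimage of $Z$, and let $M$ be the module attached to $Z'$ by Lemma 5.2.

We compare the two pullbacks of $Z'$ to $T'\times_kT'$, as in the Lipschitz saturation of Pham and Teissier. Let $\operatorname{Spec}B$ and $\operatorname{Spec}B'$ be affine opens of $T'$, on which $Z'$ has ideals $\mathfrak b$ and $\mathfrak b'$. The ring $A=B'\otimes_kB$ is regular of dimension at most $2d$. Let $\Delta$ be the kernel of $A\to B'\otimes_RB$.

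An arc $A\to V$ gives two arcs of $R$ that agree modulo $\Delta V$. The Lipschitz condition gives
$$\mathfrak bV+\Delta V=\mathfrak b'V+\Delta V.$$
So for $b\in\mathfrak b$, the class of $1\otimes b$ in the cyclic $A$-module
$$A/(\mathfrak b'A+\Delta)=(B'/\mathfrak b')\otimes_RB$$
vanishes on every arc of $A$. By Proposition 3.3, $1\otimes b^{2d+1}=0$ in this quotient.

Suppose that an arc $v$ of $R$ lifts to $T'$. Choose $\operatorname{Spec}B$ containing the image of the lift, and choose $b\in\mathfrak b$ generating $\mathfrak bV=(t^{\varphi(v)})$. Letting $B'$ vary shows that $t^{(2d+1)\varphi(v)}$ vanishes on $Z'\times_RV$. The two parts of Lemma 5.2 now give (7.2) at $v$.

An arbitrary arc lifts to $T'$ after an extension of DVRs, by surjectivity, Krull–Akizuki and properness. Such an extension multiplies both $\varphi(v)$ and $\lambda_M(v)$ by the ramification index. So (7.2) holds for all arcs. ∎

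### Sequences of ideals do not suffice in dimension two

**Proposition 7.3.** *Over $R=k[[x,y]]$, some principal radical ideal is not generated by any direct sum of shifted cyclic modules. Moreover, the annihilators of the modules $H_n(X)$ do not determine $\sqrt{\langle X\rangle}$.*

*Proof.* Let $E_n$ be the nilpotent Jordan block of size $n$. Put
$$M_n=\operatorname{coker}(x\cdot\mathrm{id}+yE_n),\qquad X=\bigoplus_{n\ge1}M_n[n].$$
The matrix has determinant $x^n$, so it gives a free resolution of $M_n$. Let $v$ be the $(x,y)$-adic valuation and $w$ the $x$-adic valuation. Then $w\le v$ on $R$.

Over the valuation ring of $v$, the matrix is $x$ times an invertible matrix. Over that of $w$, its minor $y^{n-1}$ is a unit. Hence, for $n\ge1$,
$$\ell_X(n,v)=1,\qquad\ell_X(n,w)=n.$$

If $Y$ is a sum of shifted cyclic modules, then (7.1) gives $\ell_Y(n,w)\le\ell_Y(n,v)$. If also $\ell_Y\preceq\ell_X$, then $\ell_Y(-,w)$ is bounded, and so $\ell_X\not\preceq\ell_Y$. This proves the first claim.

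The inverse of $x\cdot\mathrm{id}+yE_n$ has corner entry $\pm y^{n-1}/x^n$, so $\operatorname{Ann}M_n=(x^n)$. The second claim follows by comparing $X$ with $\bigoplus_{n\geq1}(R/x^n)[n]$. ∎

### Finite dimension is necessary

**Proposition 7.4.** *The criterion of Theorem A(1) fails for every noetherian ring of infinite Krull dimension. Hence, for a regular or quasi-excellent ring, it holds if and only if the dimension is finite.*

*Proof.* Choose distinct maximal ideals $\mathfrak m_n$ of heights $h_n>n$. For each $n$, choose a system of parameters $x_1,\dots,x_{h_n}$ of $R_{\mathfrak m_n}$. Let $I_n$ and $I_n'$ be the $\mathfrak m_n$-primary ideals that localize to $(x_1,\dots,x_{h_n})$ and $(x_1^2,\dots,x_{h_n}^2)$. Put
$$Y=\bigoplus_n(R/I_n)[n],\qquad X=\bigoplus_n(R/I_n')[n].$$
Every arc satisfies $v(I_n')=2v(I_n)$. So $\ell_X=2\ell_Y$ by (7.1).

Consider the complexes $W$ for which there is an integer $a$ with $I_n^aH_*(W)_{\mathfrak m_n}=0$ for all $n$. They form a thick subcategory. It contains $Y\otimes E$ for every $E\in D_{\rm ps}(R)$, because $Y_{\mathfrak m_n}=(R/I_n)[n]$. Hence it contains $\langle Y\rangle$.

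Now $H_{jn}(X^{\otimes j})_{\mathfrak m_n}=R/I_n'$. If $X^{\otimes j}\in\langle Y\rangle$, then some $a$ satisfies $I_n^a\subseteq I_n'$ for all $n$. For $h_n\ge a$, this gives
$$x_1\cdots x_{h_n}\in(x_1^2,\dots,x_{h_n}^2)R_{\mathfrak m_n}.$$
The monomial theorem of Hochster and André [Ho, An] says that no system of parameters satisfies such a relation. So $X\notin\sqrt{\langle Y\rangle}$, although $\ell_X\preceq\ell_Y$. ∎
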